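\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Seg}{\mathcal{S}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title[The lower bound on relative barcode entropy]{An elementary proof of the lower bound on relative barcode entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meiwes proved that the relative barcode entropy of a Hamiltonian diffeomorphism is at least the topological entropy of a locally maximal, transitive hyperbolic set, provided the two Lagrangians contain a local unstable and a local stable manifold of that set. We give a simpler proof. The uniform lower bound on the energy of Floer strips is obtained from Fubini's theorem, the Cauchy--Schwarz inequality and a geometric series, with no elliptic estimate and no compactness theorem for holomorphic curves. The argument also shows that local maximality is not needed.
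\end{abstract}

\maketitle

\section{Introduction and main result}

One way to measure the complexity of a Hamiltonian diffeomorphism $\psi$ of a closed symplectic manifold $(M,\omega)$ is to count its orbit segments of length $k$ from one Lagrangian submanifold $L_0$ to another one $L_1$. Floer theory provides a version of this count that is stable under perturbations: the number $b_\epsilon(\psi;L_0,L_1,k)$ of bars longer than $\epsilon$ in the barcode of $(L_0,\psi^{-k}(L_1))$. Its growth rate
\[
\hbar(\psi;L_0,L_1)=\lim_{\epsilon\to0}\,\limsup_{k\to\infty}\frac{\log^+ b_\epsilon(\psi;L_0,L_1,k)}{k},\qquad \log^+=\max\{\log,0\},
\]
is the \textit{relative barcode entropy} of \c{C}ineli, Ginzburg, and G\"urel, \cite{CGG}. It is defined for \textit{admissible} pairs, that is, for Hamiltonian isotopic, closed, monotone Lagrangian submanifolds with minimal Maslov number at least $2$, in the conventions of \cite{CGG,Me}.

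Barcode entropy never exceeds $h_{\topo}(\psi)$, and its absolute version is at least the topological entropy of any hyperbolic set, \cite[Thms.~A and B]{CGG}. The relative counterpart of the lower bound is the main theorem of Meiwes' article \cite{Me}; for Reeb flows see Fernandes, \cite{Fe}. These lower bounds rest on a crossing energy estimate of the kind discovered by Ginzburg and G\"urel, \cite{GG14,GG18}: a Floer trajectory that joins an orbit in a hyperbolic set to another orbit carries an amount of energy that is bounded from below independently of $k$. A recent account of the subject is \cite{CGGM}.

\subsection{The lower bound}
For $x\in M$ and $\delta>0$, the local stable and unstable manifolds are the sets
\begin{align*}
W^s_\delta(x)&=\{y\in M\mid d(\psi^j(y),\psi^j(x))\le\delta\text{ for all }j\ge0\},\\
W^u_\delta(x)&=\{y\in M\mid d(\psi^j(y),\psi^j(x))\le\delta\text{ for all }j\le0\}.
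\end{align*}
Hyperbolic sets are always compact and invariant. Such a set $K$ is \textit{topologically transitive} if for all non-empty relatively open $V,V'\subset K$ there is $m\geq1$ with $\psi^m(V)\cap V'\neq\emptyset$; see Remark~\ref{rem:transitive} for the other common convention.

\begin{mainthm}\label{main}
Let $K$ be a topologically transitive hyperbolic set of $\psi$, and let $(L_0,L_1)$ be an admissible pair. Suppose that there are $q,p\in K$ and $\delta>0$ such that $W^u_\delta(q)\subset L_0$ and $W^s_\delta(p)\subset L_1$. Then
\[
\hbar(\psi;L_0,L_1)\ge h_{\topo}(\psi|_K).
\]
\end{mainthm}

For locally maximal $K$ this is \cite[Thm.~1]{Me}. As there, the pair $(L_0,L_1)$ may be degenerate. We do not discuss the further theorems of \cite{Me}, on curves in surfaces and on strong barcode entropy.

\subsection{Comparison with earlier proofs}
We keep the outline of \cite{CGG,Me}: find many generators of the Floer complex that no strip of small energy joins to another generator. The idea of reading a curve of small energy as a family of pseudo-orbits also comes from those articles. The simplification lies in the tools, at the following four points.

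\begin{enumerate}
\item In \cite{Me}, pseudo-orbits are obtained from the interior and boundary mean value inequalities for holomorphic curves, extended to domain-dependent almost complex structures and made uniform in the Lagrangians. Here they come from Fubini's theorem and the Cauchy--Schwarz inequality.
\item In \cite{Me}, the pseudo-orbits are controlled by an isolating neighbourhood, the shadowing theorem for continuous families, and expansivity. Here we use one inequality that follows from the definition of hyperbolicity.
\item In \cite{Me}, strips from a generator to itself are excluded by means of the minimal area of annuli. Here $\partial^2=0$ suffices.
\item In \cite{Me}, chords are counted with a refinement of Bowen's specification theorem and the spectral decomposition theorem. Here we use the ordinary shadowing lemma and the pigeonhole principle.
\end{enumerate}

Beyond the construction of the barcode, we quote only three textbook facts on hyperbolic sets, stated in \S\ref{sec:hyp}.

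The ingredients have classical models. Lemma~\ref{lem:grid} is a length--area argument in the style of the Courant--Lebesgue lemma. Estimates on slices of Floer cylinders were used for energy bounds at a fixed period by Usher, Hein, and Buhovsky--Tanny, \cite{Us09,He,BT}. Lemma~\ref{lem:gap} is the Perron-type estimate behind Lipschitz shadowing, see e.g.\ \cite{Pi}, with boundary conditions added. Lemma~\ref{lem:algebra} is a variant of \cite[Prop.~3.8]{CGG}. Crossing energy bounds without holomorphic curves are known in finite-dimensional models, by Allais for generating functions, \cite{Al}, and by Ginzburg, G\"urel, and Mazzucchelli for geodesic flows, \cite{GGM}. The argument below applies to the Floer strips themselves.

\textbf{Idea of the proof.}
We do not try to control a strip of small energy at every point. By Fubini's theorem, its domain contains a grid of mesh at most $2$ whose edges have short images. The vertices of the grid give a sequence of approximate chords, each close to the next, that leads from one end of the strip to the other. On the other hand, a hyperbolic chord is surrounded by a gap: an approximate chord with error $\eta$ is either within $C\eta$ of it or further away than $r$, where $C$ and $r$ do not depend on $k$. A sequence with small steps cannot cross this gap.

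\textbf{Plan of the paper.}
Section~\ref{sec:prelim} recalls the Floer complex and its barcode and contains the algebraic lemma. In Section~\ref{sec:proof} we construct the grid, establish the gap, count chords, and prove Theorem~\ref{main}.

\section{Preliminaries on Floer complexes and barcodes}\label{sec:prelim}

The material in \S\ref{sec:complex} and \S\ref{sec:bars} is the standard setting in which barcode entropy is defined, see \cite{Oh,Us13,UZ} and \cite[\S\S3--4]{CGG}.

\subsection{The chain complex}\label{sec:complex}
Let $\Lambda$ be the Novikov field of formal sums $\lambda=\sum_j f_jT^{a_j}$, with $f_j\in\Z_2$ and real exponents $a_j$ increasing to $\infty$. Put $|\lambda|=e^{-a}$, where $a$ is the least exponent with non-zero coefficient, and $|0|=0$.

Let $(L_0,L_1)$ be admissible and \textit{non-degenerate}, meaning that $L_0$ is transverse to $\psi^{-k}(L_1)$ for all $k\geq1$. Fix $k$ and a family $J=(J_t)_{t\in[0,k]}$ of $\omega$-compatible almost complex structures, and write $|v|_t^2=\omega(v,J_tv)$. A \textit{strip} from $x_-$ to $x_+$ is a smooth map $u:\R\times[0,k]\to M$ with
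\begin{gather*}
\partial_su+J_t(u)\partial_tu=0,\qquad u(s,0)\in L_0,\qquad u(s,k)\in\psi^{-k}(L_1),\\
u(s,\cdot)\to x_\pm\quad\text{uniformly as }s\to\pm\infty,
\end{gather*}
and with finite energy
\begin{equation}\label{eq:energy}
E(u)=\int_\R\int_0^k|\partial_su|_t^2\,dt\,ds=\int_\R\int_0^k|\partial_tu|_t^2\,dt\,ds.
\end{equation}
(The usual domain $\R\times[0,1]$ has been rescaled by the factor $k$, which does not change the energy.)

The complex $\CF(L_0,\psi^{-k}(L_1))$ is the $\Lambda$-vector space with basis $L_0\cap\psi^{-k}(L_1)$. For $J$ in a $C^\infty$-dense set of \textit{regular} families, its differential is
\[
\partial x=\sum_y\partial_{xy}\,y,\qquad\partial_{xy}=\sum_uT^{E(u)},
\]
where $u$ runs over the strips of index one from $x$ to $y$, up to translation, and $\partial^2=0$. The action filtration is the logarithm of the ultrametric norm $\|\sum\lambda_xx\|=\max|\lambda_x|$. This is the complex of \cite{CGG,Me}, with each capped generator multiplied by the power of $T$ that makes its action zero.

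\subsection{The barcode}\label{sec:bars}
A basis is \textit{orthonormal} if the norm of every vector is the largest absolute value of its coordinates. By the singular value decomposition of Usher and Zhang, \cite{UZ}, the complex has an orthonormal basis $\{\xi_i,\zeta_i,\chi_m\}$ with
\begin{equation}\label{eq:svd}
\partial\xi_i=T^{\ell_i}\zeta_i,\qquad\partial\zeta_i=\partial\chi_m=0.
\end{equation}
The barcode has one bar of length $\ell_i$ for each $i$ and one infinite bar for each~$m$. The lengths depend neither on the basis nor on the regular family $J$, and $b_\epsilon(\psi;L_0,L_1,k)$ is the number of bars longer than $\epsilon$. For a degenerate admissible pair one sets, as in \cite{Me},
\begin{equation}\label{eq:degenerate}
b_\epsilon(\psi;L_0,L_1,k)=\liminf_{(L_0',L_1')\to(L_0,L_1)}b_\epsilon(\psi;L_0',L_1',k),
\end{equation}
where the pairs $(L_0',L_1')$ are non-degenerate and admissible and converge in the $C^2$ topology.

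\subsection{Choice of almost complex structures}
Fix a compatible almost complex structure $I$ on $M$. The norm $|\cdot|$, the distance $d$ and the exponential map refer to the metric $\omega(\cdot,I\cdot)$. Since $M$ is compact, the hypothesis of Theorem~\ref{main} does not depend on this choice, up to shrinking $\delta$.

Let $\phi^t$, $t\in\R$, be the flow of a $1$-periodic Hamiltonian with $\phi^1=\psi$. The norm associated with $(D\phi^t)^{-1}I\,D\phi^t$ is $v\mapsto|D\phi^tv|$. For each $k$ and each non-degenerate pair we use a regular $J$ so close to this family that $|D\phi^tv|\le2|v|_t$ for all $t\in[0,k]$. As $\psi^j=(\phi^{t-j})^{-1}\circ\phi^t$ for $j\in\Z$, we get
\begin{equation}\label{eq:A}
|D\psi^jv|\le A|v|_t\qquad\text{whenever }|t-j|\le1,
\end{equation}
with $A=2\max_{|\tau|\le1}\|D(\phi^\tau)^{-1}\|_{C^0}$. The constant $A$ is independent of $k$ and of the Lagrangians.

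\subsection{Isolated generators and long bars}
Call a generator $x$ \textit{$\epsilon$-isolated} if every strip between $x$ and a different generator, in either direction, has energy greater than $\epsilon$. Nothing is required of strips from $x$ to itself.

\begin{lem}\label{lem:algebra}
If $\CF(L_0,\psi^{-k}(L_1))$ has $n$ generators that are $\epsilon$-isolated, then $b_\epsilon(\psi;L_0,L_1,k)\ge n/2$.
\end{lem}

\begin{proof}
If $x$ is $\epsilon$-isolated, then $|\partial_{xy}|,|\partial_{yx}|<e^{-\epsilon}$ for all $y\neq x$. The same holds for $y=x$, because $\partial^2=0$ gives $(\partial_{xx})^2=\sum_{y\neq x}\partial_{xy}\partial_{yx}$. So the coordinate projection $\pi$ onto the span of the $n$ generators satisfies $\|\pi\partial\|,\|\partial\pi\|<e^{-\epsilon}$ in the operator norm.

Let $W$ be the span of those $\xi_i,\zeta_i$ in \eqref{eq:svd} with $\ell_i\le\epsilon$. Put $Q\zeta_i=T^{-\ell_i}\xi_i$ for these $i$, and let $Q$ vanish on all other vectors of that basis. Then $\|Q\|\le e^\epsilon$, and $\partial Q+Q\partial$ is the identity on $W$. A non-zero $v\in W\cap\im\pi$ would satisfy
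\[
\|v\|=\|(\pi\partial)Qv+\pi Q(\partial\pi)v\|<\|v\|.
\]
Hence $W\cap\im\pi=0$, and $n\le\codim W\le2b_\epsilon(\psi;L_0,L_1,k)$.
\end{proof}

\section{Approximate chords and the proof of Theorem \ref{main}}\label{sec:proof}

For $\eta\ge0$, an \textit{$\eta$-chord of length $k$} of the pair $(L_0,L_1)$ is a sequence $\y=(y_0,\dots,y_k)$ in $M$ with
\[
d(y_0,L_0)\le\eta,\qquad d(\psi(y_{j-1}),y_j)\le\eta\quad(1\le j\le k),\qquad d(y_k,L_1)\le\eta.
\]
We write $d(\y,\y')=\max_jd(y_j,y_j')$ and $\Seg^k(x)=(x,\psi(x),\dots,\psi^k(x))$.

\subsection{Strips with small energy and approximate chords}

\begin{lem}\label{lem:grid}
Let $u:\R\times[0,k]\to M$ be a strip from $x_-$ to $x_+$ for a non-degenerate admissible pair, and let $\eta\geq A\sqrt{2E(u)}$. Then this pair has $\eta$-chords $\y^i$, $i\in\Z$, such that
\[
d(\y^i,\y^{i+1})\le\eta\quad\text{for all }i,\qquad\lim_{i\to\pm\infty}\y^i=\Seg^k(x_\pm).
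\]
\end{lem}

\begin{proof}
By \eqref{eq:energy} and Fubini's theorem, there are $s_i\in[i,i+1]$ for $i\in\Z$, and $t_j\in[j,j+1]$ for $0\le j<k$, such that
\[
\int_0^k|\partial_tu(s_i,t)|_t^2\,dt\le E(u),\qquad\int_\R|\partial_su(s,t_j)|_{t_j}^2\,ds\le E(u).
\]
Put $t_k=t_{k-1}$ and $y^i_j=\psi^j(u(s_i,t_j))$. The limits of $\y^i$ are as claimed.

Consider a segment of length at most $2$ that lies on one of the chosen lines and in the region $|t-j|\le1$. By \eqref{eq:A} and the Cauchy--Schwarz inequality, $\psi^j\circ u$ maps it to a path of length at most $A\sqrt{2E(u)}\le\eta$. We apply this four times:
\[
\begin{array}{l|l|l}
\text{segment}&\text{map}&\text{conclusion}\\ \hline
(s_i,0)\text{ to }(s_i,t_0)&u&d(y^i_0,L_0)\le\eta\\[2pt]
(s_i,t_{j-1})\text{ to }(s_i,t_j)&\psi^j\circ u&d(\psi(y^i_{j-1}),y^i_j)\le\eta\\[2pt]
(s_i,t_k)\text{ to }(s_i,k)&\psi^k\circ u&d(y^i_k,L_1)\le\eta\\[2pt]
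(s_i,t_j)\text{ to }(s_{i+1},t_j)&\psi^j\circ u&d(y^i_j,y^{i+1}_j)\le\eta
\end{array}
\]
These are the required inequalities.
\end{proof}

\subsection{Hyperbolic chords and their growth}\label{sec:hyp}
From now on let $K$, $L_0$, $L_1$, $q$, $p$, $\delta$ be as in Theorem~\ref{main}. A \textit{$\beta$-pseudo-orbit} is a finite or infinite sequence $(z_j)$ with $d(\psi(z_j),z_{j+1})<\beta$. We use the following facts, see \cite[Prop.~6.4.6, Thm.~6.4.9, Thm.~18.1.2]{KH}.

\begin{itemize}
\item[(H1)] $K$ has a compact neighbourhood $U$ such that $\hat K=\bigcap_{j\in\Z}\psi^j(U)$ is hyperbolic. That is, there are a continuous $D\psi$-invariant splitting $TM|_{\hat K}=E^s\oplus E^u$ and constants $c>0$, $0<\mu<1$ with
\[
\|D\psi^m|_{E^s}\|\le c\mu^m,\qquad\|D\psi^{-m}|_{E^u}\|\le c\mu^m\qquad(m\ge0).
\]
\item[(H2)] For $x\in\hat K$ and $\alpha>0$, the sets $W^s_\alpha(x)$ and $W^u_\alpha(x)$ contain embedded disks through $x$ with tangent spaces $E^s_x$ and $E^u_x$, respectively.
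\item[(H3)] For every $\alpha>0$ there is $\beta>0$ such that every $\beta$-pseudo-orbit $(z_j)_{j\in\Z}$ in $K$ is \textit{$\alpha$-shadowed} by some $x\in M$, meaning that $d(\psi^j(x),z_j)\le\alpha$ for all $j$.
\end{itemize}

If $\alpha$ is small, the orbit of the point $x$ in (H3) stays in $U$, and so $x\in\hat K$. If $K$ is locally maximal, we take $U$ such that $\hat K=K$.

The generators that we shall use are the points of
\[
X_k=\bigl\{x\in\hat K\cap L_0\cap\psi^{-k}(L_1)\ \big|\ T_xL_0=E^u_x,\ \ T_{\psi^k(x)}L_1=E^s_{\psi^k(x)}\bigr\}.
\]
Since the splitting is invariant, $L_0$ and $\psi^{-k}(L_1)$ are transverse at these points.

\begin{lem}\label{lem:gap}
There are $r>0$ and $C\ge1$ such that for all $k\geq 1$, $x\in X_k$, $\eta\ge0$, and all $\eta$-chords $\y$ of length $k$ of $(L_0,L_1)$,
\[
d(\y,\Seg^k(x))\le r\quad\Longrightarrow\quad d(\y,\Seg^k(x))\le C\eta.
\]
\end{lem}

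\begin{proof}
Put $x_j=\psi^j(x)$ and $\rho=d(\y,\Seg^k(x))\le r$. We may assume that $\eta\le\rho$. We use normal coordinates at $x_j$, and take $r$ so small that $\exp_{x_j}^{-1}$ is defined and $2$-Lipschitz on the ball of radius $(2+\|D\psi\|_{C^0})r$. Write $y_j=\exp_{x_j}(v_j)$ and $v_j=v_j^s+v_j^u$, so that $\rho=\max|v_j|$. By compactness, the projections onto $E^s$ and $E^u$ are uniformly bounded, and the constants in the $O$-terms below depend only on the metric, $\psi$, $\hat K$, $L_0$ and $L_1$.

Taylor's formula gives $\exp_{x_j}^{-1}(\psi(y_{j-1}))=D\psi\,v_{j-1}+O(\rho^2)$, and hence
\[
w_j:=v_j-D\psi\,v_{j-1}=O(\eta+\rho^2)\qquad(1\le j\le k).
\]
There is a point of $L_0$ within $\eta$ of $y_0$. It lies within $2\rho$ of $x_0$, so in normal coordinates it lies within $O(\rho^2)$ of the tangent space $T_{x_0}L_0=E^u_{x_0}$. Therefore $v_0^s=O(\eta+\rho^2)$. In the same way, $v_k^u=O(\eta+\rho^2)$.

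Now solve for the stable parts forwards and for the unstable parts backwards:
\[
v_j^s=D\psi^jv_0^s+\sum_{m=1}^jD\psi^{j-m}w_m^s,\qquad
v_j^u=D\psi^{j-k}v_k^u-\sum_{m=j+1}^kD\psi^{j-m}w_m^u.
\]
By (H1), both expressions are bounded by $\frac{c}{1-\mu}\,O(\eta+\rho^2)$. Thus $\rho\le C_0(\eta+\rho^2)$ for a constant $C_0\geq1$ that is independent of $k$, $x$ and $r$. If $r\le1/(2C_0)$, it follows that $\rho\le2C_0\eta$.
\end{proof}

The case $\eta=0$ shows that the segments $\Seg^k(x)$, $x\in X_k$, are more than $r$ apart from each other. In particular, $X_k$ is finite.

\begin{prop}\label{prop:count}
We have $\displaystyle\limsup_{k\to\infty}\frac{\log^+\#X_k}{k}\ge h_{\topo}(\psi|_K)$.
\end{prop}

\begin{proof}
Let $\sep(n,\alpha)$ be the largest cardinality of a set $Z\subset K$ such that $d(\Seg^n(z),\Seg^n(z'))>2\alpha$ for all distinct $z,z'\in Z$. By definition,
\[
h_{\topo}(\psi|_K)=\lim_{\alpha\to0}\,\limsup_{n\to\infty}\frac{\log\sep(n,\alpha)}{n}.
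\]
Fix a small $\alpha\le\delta/2$, and take $\beta$ from (H3).

Any $z\in K$ can be joined to any $z'\in K$ by a $\beta$-pseudo-orbit in $K$. Indeed, by transitivity there are $w\in K$ and $m\ge1$ with $d(\psi(z),w)<\beta$ and $d(\psi^m(w),z')<\beta$, and we take $z,w,\dots,\psi^{m-1}(w),z'$. The same intermediate points serve for all pairs close to $(z,z')$. Since $K\times K$ is compact, there is $N$ such that the number of steps can always be chosen in $\{1,\dots,N\}$.

Let $Z$ realize $\sep(n,\alpha)$. For $z\in Z$, form a bi-infinite $\beta$-pseudo-orbit in $K$ as follows. It equals $\psi^j(q)$ for $j\le0$, goes from $q$ to $z$ in $a\le N$ steps, follows the orbit of $z$ for $n$ steps, goes from $\psi^n(z)$ to $p$ in $b\le N$ steps, and then follows the orbit of $p$. Let $x=x(z)\in\hat K$ be a point that $\alpha$-shadows it, and put $k=a+n+b$.

Then $x\in W^u_\alpha(q)$ and $\psi^k(x)\in W^s_\alpha(p)$, so the triangle inequality gives
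\[
W^u_\alpha(x)\subset W^u_\delta(q)\subset L_0,\qquad W^s_\alpha(\psi^k(x))\subset W^s_\delta(p)\subset L_1.
\]
By (H2), $E^u_x\subset T_xL_0$ and $E^s_{\psi^k(x)}\subset T_{\psi^k(x)}L_1$. Both inclusions are equalities, because the dimensions on the left add up to $\dim M$, and so do those on the right. Thus $x\in X_k$.

At least $\#Z/N^2$ points of $Z$ share the same pair $(a,b)$. On them the map $z\mapsto x(z)$ is injective, since $d(\Seg^n(\psi^a(x(z))),\Seg^n(z))\le\alpha$. Hence
\[
\#X_k\ge\sep(n,\alpha)/N^2\qquad\text{for some }k\in[n,n+2N].
\]
Let $n\to\infty$, and then $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $A$ from \eqref{eq:A} and $r,C$ from Lemma~\ref{lem:gap}, put
\[
\eta=\frac{r}{C+1},\qquad\epsilon=\frac{\eta^2}{8A^2}.
\]
Since $b_\epsilon$ is non-increasing in $\epsilon$, by Proposition~\ref{prop:count} it suffices to show that
\begin{equation}\label{eq:goal}
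b_\epsilon(\psi;L_0,L_1,k)\ge\tfrac12\#X_k\qquad\text{for all }k\geq1.
\end{equation}

Fix $k$. Let $(L_0',L_1')$ be a non-degenerate admissible pair that is $C^2$-close to $(L_0,L_1)$, and let $\theta$ be the larger of the Hausdorff distances from $L_0'$ to $L_0$ and from $L_1'$ to $L_1$. The set $X_k$ consists of finitely many transverse intersection points. By the implicit function theorem, they have fixed disjoint neighbourhoods $V_x$ such that the following holds for every sufficiently close pair and every $x\in X_k$:
\begin{itemize}
\item $V_x$ contains exactly one point $x'$ of $L_0'\cap\psi^{-k}(L_1')$, and this point satisfies $d(\Seg^k(x'),\Seg^k(x))<r$;
\item $\theta\le\eta/2$, and $V_x$ contains the closed ball of radius $C\theta$ about $x$.
\end{itemize}
(If $(L_0,L_1)$ is non-degenerate, just take $L_0'=L_0$, $L_1'=L_1$, $x'=x$, $\theta=0$.)

We claim that each $x'$ is $\epsilon$-isolated in $\CF(L_0',\psi^{-k}(L_1'))$. Let $u$ be a strip with $E(u)\le\epsilon$ whose ends are $x'$ and $z$, in either order. As $A\sqrt{2\epsilon}=\eta/2$, Lemma~\ref{lem:grid} provides $\eta/2$-chords $\y^i$ of $(L_0',L_1')$. They are $\eta$-chords of $(L_0,L_1)$, and the numbers $\rho_i=d(\y^i,\Seg^k(x))$ satisfy $|\rho_{i+1}-\rho_i|\le\eta$. By Lemma~\ref{lem:gap},
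\[
\rho_i\le r\quad\Longrightarrow\quad\rho_i\le C\eta\quad\Longrightarrow\quad\rho_{i\pm1}\le(C+1)\eta=r.
\]
Near the end $x'$ we have $\rho_i<r$. By induction, $\rho_i\le r$ for all $i\in\Z$, and at the other end we obtain $d(\Seg^k(z),\Seg^k(x))\le r$. Now $\Seg^k(z)$ is a $\theta$-chord of $(L_0,L_1)$, so Lemma~\ref{lem:gap} gives $d(z,x)\le C\theta$. Hence $z\in V_x$, that is, $z=x'$. This proves the claim.

By Lemma~\ref{lem:algebra}, $b_\epsilon(\psi;L_0',L_1',k)\ge\frac12\#X_k$. This holds for all sufficiently close non-degenerate admissible pairs, so \eqref{eq:goal} follows from \eqref{eq:degenerate}.
\end{proof}

\begin{rem}\label{rem:transitive}
Transitivity is sometimes defined by asking that the two-sided orbit of some point $z$ be dense. For locally maximal $K$, Theorem~\ref{main} covers this convention as well. If $z$ is not isolated in $K$, then it lies in its own forward or backward limit set. That limit set is then all of $K$, and $K$ is transitive in our sense.

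If $z$ is isolated, then $h_{\topo}(\psi|_K)=0$, and there is nothing to prove. To see this, let $\alpha$ be small and take $\beta$ from (H3). By compactness, the forward and the backward orbit of $z$ each contain a segment that closes up with error less than $\beta$. Repeating these segments gives a $\beta$-pseudo-orbit in $K$ with $z_0=z$ that is eventually periodic in both directions, and which therefore has $O(n)$ different blocks of length $n+1$. A point that $\alpha$-shadows it lies in $\hat K=K$ and within $\alpha$ of $z$, so it is $z$ itself. As the orbit of $z$ is dense, $\sep(n,\alpha)=O(n)$.
\end{rem}

\end{document}
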